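\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\title{The exact size of the largest ground set of set-pair systems\\
and of maximal intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n(a,b)$ be the largest size of the ground set of an intersecting set-pair system with sets of sizes $a$ and $b$. Iarovikova, Kupavskii, Liu, Lobatskii and Shubin recently found $n(a,b)$ up to a factor $1+o(1)$. We determine it exactly for all but finitely many pairs $(a,b)$. In particular, Tuza's 1985 conjecture holds for all large $a$ and all $b\le a-2$. We also prove that, for large $k$, a maximal intersecting $k$-uniform family has at most $\frac12\binom{2k-2}{k-1}+2k-2$ points, with equality only for the family of Erd\H{o}s and Lov\'asz. Finally, we find the exact maximum order of a $\tau$-critical hypergraph of large rank $k$ with $\tau\le(1+c)k$. The main new tool is a stability form of Bollob\'as's inequality whose error is linear in the deficiency.
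\end{abstract}

\section{Introduction}

An \emph{intersecting set-pair system} (ISP) is a collection of pairs of finite sets $(A_i,B_i)$ such that $A_i\cap B_j=\varnothing$ if and only if $i=j$. It is an ISP$(a,b)$ if $|A_i|=a$ and $|B_i|=b$ for all $i$. Let $n(a,b)=n(b,a)$ be the maximum size of the \emph{ground set} $\bigcup_i(A_i\cup B_i)$ of an ISP$(a,b)$.

Tuza~\cite{Tuza} determined $n(a,b)$ up to a constant factor and conjectured an exact formula for $a\ge b+2$ (see also~\cite{Maj}). Nagy and Patk\'os~\cite{NP} observed that $n(a,a)\ge2\binom{2a-2}{a-1}+2a-2$. The best previous result is due to Iarovikova, Kupavskii, Liu, Lobatskii and Shubin~\cite{IKLLS}: for $a\ge b\ge1$ and $a\to\infty$,
\[
 n(a,b)=(1+o(1))\max_{1\le s\le a}s\binom{a+b-s}{b}.
\]
We replace this by an exact formula.

\begin{theorem}\label{thm:n}
There is an absolute constant $a_0$ such that for all $a\ge a_0$ and $1\le b\le a$, with $s=\lceil a/(b+1)\rceil$,
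\[
 n(a,b)=\begin{cases}
 s\binom{a+b-s}{b}+a+b-s&\text{if }b\le a-2,\\[3pt]
 4\binom{2a-4}{a-2}+2a-4&\text{if }b=a-1,\\[3pt]
 2\binom{2a-2}{a-1}+2a-2&\text{if }b=a.
 \end{cases}
\]
\end{theorem}

The first line is Tuza's conjectured formula.

An intersecting $k$-uniform family is \emph{maximal} if no $k$-set, even one using new points, can be added to it while keeping it intersecting. Erd\H{o}s and Lov\'asz~\cite{EL} proved that such a family is finite and asked for the maximum size $N(k)$ of its ground set. Their example $\mathcal E_k$ is as follows. Take a set $X$ of size $2k-2$, and a new point $x_S=x_{X\setminus S}$ for each partition of $X$ into $(k-1)$-sets $S$ and $X\setminus S$. Then $\mathcal E_k$ consists of all $k$-subsets of $X$ and all sets $S\cup\{x_S\}$. Hanson and Toft~\cite{HT} proved that $\mathcal E_k$ has $N(k)$ points for $2\le k\le4$, and Majumder~\cite{Maj} conjectured this for all $k\ge2$. Improving bounds from~\cite{Tuza,Maj}, the authors of~\cite{IKLLS} proved that $N(k)=(\frac12+o(1))\binom{2k-2}{k-1}$. We prove the conjecture for large $k$.

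\begin{theorem}\label{thm:N}
For all sufficiently large $k$,
\[
 N(k)=\frac12\binom{2k-2}{k-1}+2k-2,
\]
and $\mathcal E_k$ is the only extremal family up to isomorphism.
\end{theorem}

A \emph{transversal} of a family $\F$ is a set meeting all its members, and $\tau(\F)$ is the least size of a transversal. The family is \emph{$\tau$-critical} if removing any member decreases $\tau$. Let $v_{\max}(k,t)$ be the maximum size of the ground set of a $\tau$-critical family with $\tau=t$ whose members have size at most $k$. Gy\'arf\'as, Lehel and Tuza~\cite{GLT} showed that $v_{\max}(k,t)\ge\binom{k+t-2}{k-1}+k+t-2$, and Tuza~\cite{Tuza} asked whether equality holds for $t\ge k$. In~\cite{IKLLS}, $v_{\max}(k,t)$ is found asymptotically for $t\le k+1$. We find it exactly in a larger range, which answers Tuza's question for large $k$ and $k\le t\le(1+c)k$.

\begin{theorem}\label{thm:v}
There is an absolute constant $c>0$ such that for all sufficiently large $k$ and all $2\le t\le(1+c)k$, with $s=\lceil k/t\rceil$,
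\[
 v_{\max}(k,t)=s\binom{k+t-1-s}{t-1}+k+t-1-s.
\]
\end{theorem}

We do not compute the thresholds, and we do not settle the parameters below them.

\paragraph{Method.}
We first remove from the system the small configurations that occur in extremal examples. They account for at most $K-\Lambda$ elements, where $K$ is the main term of the answer and $\Lambda\ge0$ is the \emph{loss}. We then show that all but $(1-\Omega(1))\Lambda$ of the remaining elements lie in a single set $A_i\cup B_i$. For this, every error term must be proportional to $\Lambda$, rather than to $K$. The key is Lemma~\ref{lem:swap}, which compares an arbitrary ISP with a union of Johnson graphs.

We use three ideas from~\cite{IKLLS}: sampling pairs to create private elements, deleting elements according to a random order of the indices, and an overlap bound for pairs with only one cross-intersection. We prove the versions we need.

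\section{Notation}

Throughout, $a$ is large, $1\le b\le2a$, and
\[
 p=\frac a{a+b},\qquad q=\frac b{a+b},\qquad Q(x,y)=\binom{a+b-x-y}{b-y},\qquad Q=Q(0,0).
\]
Implied constants are absolute, and $\log$ is the natural logarithm. We write $A+v$ and $A-v$ for $A\cup\{v\}$ and $A\setminus\{v\}$. In terms of falling factorials,
\begin{equation}\label{eq:Q}
 \frac{Q(x,y)}{Q}=\frac{(a)_x(b)_y}{(a+b)_{x+y}}\le\min\{p^x,q^y\}.
\end{equation}

A \emph{system} is an ISP $\cP$ with $|A_i|\le a$ and $|B_i|\le b$ for all $i$. Its ground set is $V(\cP)$. Pair $i$ has \emph{support} $A_i\cup B_i$, \emph{type} $(x_i,y_i)=(a-|A_i|,b-|B_i|)$ and \emph{weight} $\mu_i=1/Q(x_i,y_i)\ge1/Q$. Thus a collection of total weight $w$ has at most $wQ$ pairs. Let $d_A(v)$ and $d_B(v)$ count the sets $A_i$ and $B_i$ containing $v$. Their sum is the \emph{degree} of $v$. Call $v$ \emph{one-sided} if $d_A(v)d_B(v)=0$. Deleting one-sided elements preserves the ISP property.

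Give the elements independent uniform labels $\omega(v)\in[0,1]$. Write $A<B$ for the event that all labels in $A$ are smaller than all labels in $B$. The event $E_i=\{A_i<B_i\}$ has probability $\mu_i$. For $i\ne j$ the events $E_i,E_j$ are disjoint, because $A_i\cap B_j$ and $A_j\cap B_i$ are both nonempty. This is the standard proof of Bollob\'as's inequality $\sum_i\mu_i\le1$~\cite{Bol}. The \emph{deficiency} $1-\sum_i\mu_i$ is the probability that no $E_i$ occurs.

We will have a number $K>0$ and \emph{credits} $g_i$ with $0\le g_i\le K\mu_i$. The \emph{loss} is
\begin{equation}\label{eq:loss}
 \Lambda=K-\sum_ig_i=K\Bigl(1-\sum_i\mu_i\Bigr)+\sum_i(K\mu_i-g_i),
\end{equation}
and every term on the right is nonnegative. If we discard some pairs satisfying $g_i\le K\mu_i/2$, then the deficiency $\delta$ of the remaining system satisfies
\begin{equation}\label{eq:def}
 \sum_{i\text{ discarded}}\mu_i\le\delta\le2\Lambda/K.
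\end{equation}

Finally, put $f(s)=sQ(s,0)$. For $0\le s<a$,
\begin{equation}\label{eq:f}
 f(s+1)-f(s)=\frac{a-s(b+1)}b\binom{a+b-s-1}{b-1},
\end{equation}
so the least maximizer of $f$ is $s_0=\lceil a/(b+1)\rceil$.

\section{Stability in Bollob\'as's inequality}

A \emph{swap} of pair $i$ is a choice of $u\in A_i$ and $v\in B_i$. Its \emph{result} is $(A',B')=(A_i-u+v,\,B_i-v+u)$. The swap is \emph{missing} if its result is not a pair of the system. It is \emph{$B$-missing} if $B'$ is not one of the sets $B_j$.

\begin{lemma}\label{lem:swap}
Let a system have deficiency $\delta$, and put $L=a+b+1$.
\begin{enumerate}
\item[(i)] If pair $i$ has $e_i$ missing swaps, then $\sum_i\mu_ie_i\le72L^2\delta$.
\item[(ii)] If all $B_i$ have size $b$ and pair $i$ has $e_i'$ $B$-missing swaps, then $\sum_i\mu_ie_i'\le36Lb\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\theta=1/(6L)$. The \emph{collar} of the swap $(u,v)$ of pair $i$ is the event that $0<\omega(u)-\omega(v)<\theta$, all labels in $A_i-u$ are below $\omega(v)-\theta$, and all labels in $B_i-v$ are above $\omega(u)+\theta$.

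\emph{All collars are disjoint.} This is clear for two swaps of the same pair. On a collar of pair $i$, we have $\omega(w')-\omega(w)\in\Sigma:=(-\theta,0)\cup(\theta,1]$ for all $w\in A_i$ and $w'\in B_i$. If collars of pairs $i\ne j$ both occur, take $w\in A_i\cap B_j$ and $w'\in A_j\cap B_i$. Then $\omega(w')-\omega(w)\in\Sigma\cap(-\Sigma)=\varnothing$, a contradiction.

\emph{The uncovered part of a collar.} Call a swap with result $(A',B')$ \emph{open} if there is no $j$ with $A_j\subseteq A'$ and $B_j\subseteq B'$. Fix an open swap $(u,v)$ of pair $i$. Put $Y=A_i\cup B_i$, and condition on labels on $Y$ for which the collar occurs.

Suppose that $E_j$ occurs. Then $j\ne i$, and every element of $A_j\cap B_i$ precedes every element of $A_i\cap B_j$. This forces $v\in A_j$ and $u\in B_j$. Hence all labels in $A_j$ are below $\omega(u)$ and all labels in $B_j$ are above $\omega(v)$. In particular, $j$ belongs to
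\[
 J=\{j:A_j\cap Y\subseteq A',\ B_j\cap Y\subseteq B'\}.
\]
The pairs $(A_j\setminus Y,B_j\setminus Y)$, $j\in J$, form an ISP. So their sizes $(\alpha_j,\beta_j)$ satisfy $\sum_{j\in J}\binom{\alpha_j+\beta_j}{\alpha_j}^{-1}\le1$. Also $(\alpha_j,\beta_j)\ne(0,0)$, since the swap is open.

The conditional probability of $E_j$ is at most $\binom{\alpha_j+\beta_j}{\alpha_j}^{-1}\pi_j$. Here $\pi_j$ is the probability that, among $\alpha_j+\beta_j$ independent uniform points, the $\alpha_j$ smallest are below $\omega(u)$ and the $\beta_j$ largest are above $\omega(v)$. If $\alpha_j=0$, then $\pi_j\le1-\omega(v)$. If $\beta_j=0$, then $\pi_j\le\omega(u)$.

If $\alpha_j,\beta_j\ge1$, then $\pi_j\le2/3$. Indeed, either some point lies in $[\omega(v),\omega(u)]$, which has probability at most $1/6$, or exactly $\alpha_j$ points lie below $\omega(v)$. The latter has probability at most $1/2$, since the point probabilities $P_0,\dots,P_n$ of a binomial distribution satisfy $P_{h-1}+P_{h+1}\ge2\sqrt{P_{h-1}P_{h+1}}\ge P_h$ for $0<h<n$.

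So the conditional probability that no $E_j$ occurs is at least $\frac13\omega(v)(1-\omega(u))$. Write $\alpha=|A_i|$, $\beta=|B_i|$, $\omega(v)=t$ and $\omega(u)=t+s$. The probability that the collar occurs and no $E_j$ occurs is at least
\begin{align*}
 \frac13\int_0^\theta\!\int_\theta^{1-s-\theta}(t-\theta)^{\alpha}(1-s-\theta-t)^{\beta}\,dt\,ds
 &\ge\frac\theta3(1-3\theta)^{L}\frac{\alpha!\,\beta!}{(\alpha+\beta+1)!}
 \ge\frac{\mu_i}{36L^2}.
\end{align*}
Give each swap of pair $i$ the weight $\mu_i$. As collars are disjoint, the open swaps have total weight at most $36L^2\delta$.

\emph{Proof of (i).} Suppose that the swap $(u,v)$ of pair $i$ is missing but not open. Choose $j$ with $A_j\subseteq A'$ and $B_j\subseteq B'$. At least one inclusion is strict, and the ISP condition gives $v\in A_j$ and $u\in B_j$. The result $(A'',B'')$ of the swap $(v,u)$ of pair $j$ satisfies $A''\subseteq A_i$ and $B''\subseteq B_i$, again with a strict inclusion. No pair of an ISP is properly contained in another in this sense, so this swap of pair $j$ is open. Assign the original swap to it.

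A fixed open swap of pair $j$ is assigned at most one swap of each pair $i$. The corresponding events $E_i$ are disjoint and lie in $\{A''<B''\}$, which has probability $\mu_j$. Hence the missing swaps have at most twice the total weight of the open swaps.

\emph{Proof of (ii).} For a $B$-missing swap, $\beta_j\ge1$ for all $j\in J$, since otherwise $B_j=B'$. So the swap is open, and the conditional probability that no $E_j$ occurs is at least $\frac13\omega(v)$. The exponent $\beta=b$ in the integral may therefore be replaced by $b-1$. This gives the lower bound $\mu_i/(36Lb)$, and (ii) follows.
\end{proof}

A \emph{class} is the collection of all pairs of a system with a given support and a given type.

\begin{lemma}\label{lem:core}
Let a system have deficiency $\delta$, and suppose that $|A_i|\ge a/10$ and $|B_i|\ge b/10$ for all $i$. Let $X$ be the support of a class of largest weight, called the main class. (For the empty system put $X=\varnothing$.)
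\begin{enumerate}
\item[(i)] The main class has weight $1-O(a\delta)$.
\item[(ii)] There is a set $W\supseteq X$ with $|W\setminus X|=O(\delta Q/a^2)$ such that the pairs with support contained in $W$ have total weight $1-O(q^{-3/2}\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a class of $\ell$ pairs with sizes $(\alpha,\beta)$, and put $n=\alpha+\beta$. The class is a vertex set in the Johnson graph, whose vertices are the $\alpha$-subsets of an $n$-set, adjacent when they differ by one exchange. Its weight $w$ is its density, and its missing swaps are its $\partial$ boundary edges. The Johnson graph is $\alpha\beta$-regular and its second largest eigenvalue is $\alpha\beta-n$ \cite[Section~9.1]{BCN}. Hence
\begin{equation}\label{eq:gap}
 \partial\ge n\ell(1-w).
\end{equation}
We also have
\begin{equation}\label{eq:small}
 \partial\ge\ell(\alpha\beta-n\log_2\ell),
\end{equation}
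because $\ell$ vertices span at most $\frac n2\ell\log_2\ell$ edges. To see this, split them into parts of sizes $1\le\ell_0\le\ell_1$ according to whether they contain a suitable element. At most $n\ell_0$ edges join the parts. Now use induction and $\ell_0\log_2\ell_0+\ell_1\log_2\ell_1+2\ell_0\le\ell\log_2\ell$.

Every class other than the main one has $w\le1/2$. By~\eqref{eq:gap} it contributes at least $wa/20$ to $\sum_i\mu_ie_i$. So Lemma~\ref{lem:swap}(i) shows that these classes have total weight $O(a\delta)$, which proves (i).

Let $W$ be the union of $X$ and the supports of all classes with more than $a^4$ pairs. Apart from the main class there are $O(\delta Q/a^3)$ such classes, so $|W\setminus X|=O(\delta Q/a^2)$. If $b<\log^2a$, then $a\le q^{-3/2}$ and (ii) follows from (i). If $b\ge\log^2a$, then~\eqref{eq:small} gives $\partial\ge\ell ab/200$ whenever $\ell\le a^4$. By Lemma~\ref{lem:swap}(i), the classes with at most $a^4$ pairs then have total weight $O(\delta/q)$.
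\end{proof}

The next lemma is a local version of the sampling argument in~\cite[Section~3]{IKLLS}.

\begin{lemma}\label{lem:sample}
Suppose that the pairs of a system with support contained in $W$ have total weight at least $1-G/Q$. Let $I$ be a nonempty collection of other pairs, and let $D\ge2$. Then, with degrees counted within $I$:
\begin{enumerate}
\item[(i)] at most $10G(1+\log D)/(qD)$ elements outside $W$ have degree greater than $D$;
\item[(ii)] at most $17|I|\log(GD/|I|)$ elements of $\bigcup_{i\in I}B_i\setminus W$ have degree at most $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $|I|\le G$. Keep all pairs with support in $W$, keep each pair of $I$ independently with probability $\rho$, and discard the rest. Delete the elements outside $W$ that lie in exactly one kept pair. Say that a kept pair $i\in I$ loses $\xi_i$ elements from $A_i$ and $\zeta_i$ from $B_i$. By~\eqref{eq:Q}, $p\le e^{-q}$ and $q\le2/3$, its new weight is at least $Q^{-1}\exp((q\xi_i+\zeta_i)/6)$. Bollob\'as's inequality gives
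\[
 \sum_{i\in I\text{ kept}}\exp\bigl((q\xi_i+\zeta_i)/6\bigr)\le G.
\]
Let $d_A$, $d_B$ and $d=d_A+d_B$ refer to $I$. Given that $i$ is kept, an element $v\notin W$ of its support is deleted with probability $(1-\rho)^{d(v)-1}$. Take expectations and apply Jensen's inequality, first for each $i$ and then to the average over $i\in I$. This gives
\[
 \sum_{v\notin W,\ d(v)\ge1}\bigl(qd_A(v)+d_B(v)\bigr)(1-\rho)^{d(v)-1}\le6|I|\log\frac G{\rho|I|}.
\]
For (ii), put $\rho=1/D$ and use $(1-1/D)^{D-1}\ge1/e$. For (i), integrate over $0<\rho<1/D$. Each $v$ with $d(v)>D$ contributes at least $q(1-1/e)$ on the left. The right side becomes
\[
 \frac{6|I|}D\Bigl(\log\frac G{|I|}+1+\log D\Bigr)\le\frac{6G(1+\log D)}D.\qedhere
\]
\end{proof}

\section{Theorem~\ref{thm:n}: constructions and the unbalanced range}\label{sec:unbal}

\paragraph{Constructions.}
In each construction, different sets $S$ receive disjoint sets of new points.
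\begin{itemize}
\item For $b\le a-2$, let $|X|=a+b-s_0$. For each $S\in\binom X{a-s_0}$ take a set $P_S$ of $s_0$ new points and the pair $(S\cup P_S,X\setminus S)$. This is Tuza's construction.
\item For $b=a-1$, let $|X|=2a-4$. For each $S\in\binom X{a-2}$ take new points $u,u',v,v'$ and the two pairs $(S+u+u',(X\setminus S)+v)$ and $(S+v+v',(X\setminus S)+u)$.
\item For $b=a$, let $|X|=2a-2$. For each $S\in\binom X{a-1}$ take new points $u,v$ and the pair $(S+u,(X\setminus S)+v)$, as in~\cite{NP}.
\end{itemize}
These give the lower bounds in Theorem~\ref{thm:n}.

\paragraph{The case $b=1$.}
In an ISP$(a,1)$ with $m$ pairs, each $A_i$ contains the $m-1$ distinct singletons $B_j$, $j\ne i$. So the ground set has size at most $m+m(a+1-m)\le\lfloor(a+2)^2/4\rfloor=(s_0+1)(a+1-s_0)$, as required.

\paragraph{The case $b\ge2$, $q\le\eta$.}
Here $\eta\le1/17$ is a small absolute constant, chosen below. Put $K=f(s_0)$. Then $K\ge f(\lceil a/2\rceil)=\Omega(a^3)$. For $s=\lfloor a/(2b)\rfloor$ we have $Q(s,0)/Q=\prod_{j=1}^b(1-\frac s{a+j})\ge\frac12$. Therefore
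\begin{equation}\label{eq:Klow}
 K\ge\frac{aQ}{8b}\ge\max\Bigl\{2Q,\frac Q{16q}\Bigr\}.
\end{equation}

Take an ISP$(a,b)$ with ground set $V$ and delete all one-sided elements. Call the resulting system $\cP$, and give pair $i$ the credit $g_i=x_i+y_i$. Call the pair \emph{regular} if $y_i=0$ and $x_i\le0.9a$. Regular pairs satisfy $g_i\le K\mu_i$ by the definition of $K$.

Irregular pairs satisfy $g_i\le K\mu_i/2$. Indeed, if $y=0$ and $x>0.9a$, then $b\ge2$ gives
\[
 \frac{f(x)}{f(\lceil a/2\rceil)}\le2\prod_{j=1}^b\frac{0.1a+j}{\lfloor a/2\rfloor+j}\le\frac12 .
\]
If $y\ge1$, then
\[
 (x+y)Q(x,y)\le y\sum_{j=0}^aQ(j,y)=yQ(0,y-1)\le yq^{y-1}Q\le Q\le K/2.
\]

Let $\Lambda$ be the loss, so that $|V|\le K-\Lambda+|V(\cP)|$. Let $\delta$ be the deficiency of the regular pairs, and put $\Delta=\delta Q$. By~\eqref{eq:def} and~\eqref{eq:Klow}, $\Delta\le32q\Lambda$. Apply Lemma~\ref{lem:core} to the regular pairs to obtain $X$ and $W$. Then $\cP$ satisfies the hypothesis of Lemma~\ref{lem:sample} with $G=Cq^{-3/2}\Delta$, for an absolute constant $C\ge1$. In particular, at most $G$ pairs have support not contained in $W$.

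We count the elements $v\in V(\cP)\setminus W$. Each of them lies in some $B_i$. At most $20bG/a=O(qG)$ of them have $d_B(v)\ge a/20$.

Suppose that $d_B(v)<a/20$ and that $v\in B_i$ for a regular pair $i$. For each $w\in B_i-v$, the sets $B_i-w+u$ with $u\in A_i$ are distinct and contain $v$, and there are at least $a/10$ of them. So pair $i$ has at least $(b-1)a/20\ge ab/40$ $B$-missing swaps in the system of regular pairs. By Lemma~\ref{lem:swap}(ii), there are $O(\Delta)$ such pairs. There are also at most $\Delta$ irregular pairs.

Hence all $v\in V(\cP)\setminus W$ with $d_B(v)<a/20$ lie in $\bigcup_{i\in I}B_i$, for a collection $I$ of $O(\Delta)$ pairs whose supports are not contained in $W$. If $I$ is nonempty, apply both parts of Lemma~\ref{lem:sample} with $D=q^{-2}$. Since $z\log(GD/z)$ increases for $z\le GD/e$, the number of these $v$ is $O((qG+\Delta)\log(1/q))$. Altogether
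\[
 |V(\cP)\setminus X|=O\bigl(q^{-1/2}\log(1/q)\,\Delta\bigr)=O\bigl(q^{1/2}\log(1/q)\,\Lambda\bigr).
\]
We now fix $\eta$ so small that this is at most $\Lambda/2$. Then $|V|\le K+|X|-\Lambda/2$.

Suppose that $|V|>K+a+b-s_0$. Then the main class has a type $(x,0)$ with $x<s_0$, and $\Lambda<2(s_0-x)\le2a$. By Lemma~\ref{lem:core}(i), its weight is $1-O(a^2/K)\ge1/2$. So~\eqref{eq:loss} gives $\Lambda\ge(K-f(x))/2$. For $0\le s<s_0$ we have $s<a/3$, and~\eqref{eq:f} gives
\[
 f(s+1)-f(s)\ge\prod_{j=1}^{b-1}\frac{a-s+j}{j+1}\ge\frac a3.
\]
Thus $\Lambda\ge(s_0-x)a/6$, a contradiction. This proves Theorem~\ref{thm:n} for $q\le\eta$.

\section{Tools for the balanced range}

From now on $\eta\le q\le2/3$. For $0\le x\le a$ and $0\le y\le b$ define
\[
 g(x,y)=2^{\min\{x,y\}}\bigl(|x-y|+2\bigr)-2,\qquad\Phi(x,y)=g(x,y)Q(x,y),\qquad K^*=\max\Phi .
\]
Direct calculation gives $g(x,0)=x$ and
\begin{equation}\label{eq:g}
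 \min\{g(x+1,y),\,g(x,y+1)\}\ge g(x,y)+1,\qquad g(x+1,y+1)=2g(x,y)+2.
\end{equation}
Put $m=\min\{x,y\}$. Vandermonde's identity gives $Q(x,y)/Q\le\binom{x+y}x^{-1}\le(2m+1)4^{-m}$. Take the geometric mean of this bound and~\eqref{eq:Q}, and use $p,q\le1-\eta$. This gives
\begin{equation}\label{eq:decay}
 \Phi(x,y)\le(x+y+2)^{3/2}(1-\eta)^{(x+y)/4}\,Q.
\end{equation}

\paragraph{The setting.}
The two lemmas of this section concern the following data.
\begin{itemize}
\item A system $\cP$ obtained from an ISP$(a,b)$ $\{(\hat A_i,\hat B_i)\}$ by discarding pairs and deleting elements. Distinct indices $i,j$ are \emph{near} if $|\hat A_i\setminus\hat A_j|<\sqrt a$, and \emph{far} otherwise. Note that $|\hat A_i\setminus\hat A_j|$ is a metric on $a$-sets.
\item A value $K$ of $\Phi$ such that $\eps:=K^*/K-1$ is below a small absolute constant. As $K^*\ge\Phi(1,0)\ge Q/3$, we have $K\ge Q/4$.
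\item The credits $g_i=g(x_i,y_i)$, which are assumed to satisfy $g_i\le K\mu_i$, and their loss $\Lambda$.
\end{itemize}

By~\eqref{eq:decay} there is an absolute integer $z_0\ge1$ such that $\Phi(x,y)\le K/4$ whenever $x+y\ge z_0$. Put $\psi(z)=z$ for $z<z_0$, and $\psi(z)=2z$ for $z\ge z_0$.

Let $R=\lceil\log^2a\rceil$. Again by~\eqref{eq:decay}, $\Phi(x,y)\le K/a^3$ whenever $x+y\ge R$. Call pair $i$ \emph{short} if $x_i+y_i\ge R$. A short pair has $1\le g_i\le K\mu_i/a^3$, so~\eqref{eq:def} gives
\begin{equation}\label{eq:short}
 \#\{i\text{ short}\}\le\sum_{i\text{ short}}g_i\le2\Lambda/a^3 .
\end{equation}

In the next lemma, an element may be deleted from some pairs and kept in others.

\begin{lemma}\label{lem:delete}
Fix $D$ and let $a\to\infty$. Delete $z_i$ elements from pair $i$ of $\cP$, obtaining $(A_i',B_i')$. Assume the following.
\begin{enumerate}
\item[(a)] There are witnesses $c(i,j)\in A_i\cap B_j$, for $i\ne j$, such that an element deleted from $A_i$ equals $c(i,j)$ for at most $D$ indices $j$, and an element deleted from $B_j$ equals $c(i,j)$ for at most $D$ indices $i$.
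\item[(b)] If $i,j$ are near, then $A_i'\cap B_j'$ or $A_j'\cap B_i'$ is nonempty.
\end{enumerate}
Then $\sum_i\psi(z_i)\le(1+O(\eps)+o(1))\Lambda$, where only the $o(1)$ term depends on $D$.
\end{lemma}

Condition (a) is automatic if all deleted elements have degree at most $D$.

\begin{proof}
By~\eqref{eq:short}, the short pairs contribute $o(1)\Lambda$ to both $\sum_ig_i$ and $\sum_i\psi(z_i)$. Discard them. In each pair with $z_i>R$, restore all but $R$ of the deleted elements. This preserves (a) and (b). We keep the notation $(A_i',B_i')$ for the resulting pairs and $z_i$ for the original numbers. Each pair now lacks at most $2R$ elements of $(\hat A_i,\hat B_i)$, so both its sets have size $\Omega(a)$.

Let $E_i'=\{A_i'<B_i'\}$. We claim that, for $i\ne j$,
\begin{equation}\label{eq:overlap}
 \PP(E_i'\cap E_j')=O(a^{-1/2})\min\{\PP(E_i'),\PP(E_j')\}.
\end{equation}
If both cross-intersections are nonempty, the events are disjoint.

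Suppose that exactly one is nonempty, say $A_i'\cap B_j'=\varnothing$ and $w\in A_j'\cap B_i'$. (This is the case treated in~\cite[Section~2.2]{IKLLS}.) On $E_i'\cap E_j'$ we have $A_i'<w<B_j'$. So the independent events $\{A_i'<B_i'\cup B_j'\}$ and $\{w<B_j'\}$ both occur, which has probability at most $\PP(E_i')/(|B_j'|+1)$. Likewise, the events $\{A_i'\cup A_j'<B_j'\}$ and $\{A_i'<w\}$ give the bound $\PP(E_j')/(|A_i'|+1)$.

If both are empty, then $i,j$ are far by (b). So $Y=A_i'\setminus A_j'$ has at least $\sqrt a-2R$ elements. Pick $w\in B_i'$. The events $\{Y<w\}\supseteq E_i'$ and $\{A_j'<B_j'-w\}\supseteq E_j'$ involve disjoint sets of elements. Their probabilities are $O(a^{-1/2})$ and $O(\PP(E_j'))$. Together with the symmetric bound, this proves~\eqref{eq:overlap}.

If $E_i'$ and $E_j'$ intersect, then $c(i,j)$ or $c(j,i)$ has been deleted from one of the two pairs. Charge the overlap to that pair. By (a), pair $i$ is charged at most $DR$ times, and it is never charged if $z_i=0$. Bonferroni's inequality and~\eqref{eq:overlap} give
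\begin{equation}\label{eq:bonf}
 K\ge\sum_{i:z_i=0}K\mu_i+(1-o(1))\sum_{i:z_i\ge1}K\PP(E_i').
\end{equation}
Each term of the first sum is at least $g_i$. Let $z_i\ge1$, and let $(x,y)$ be the type of $(A_i',B_i')$. Then $K\PP(E_i')=g(x,y)K/\Phi(x,y)$, and $g(x,y)\ge g_i+\min\{z_i,R\}$ by~\eqref{eq:g}. There are three cases.
\begin{itemize}
\item If $z_i>R$, then $K\PP(E_i')\ge a^3(g_i+1)$, while $\psi(z_i)\le6a$.
\item If $z_i\le R$ and $x+y\ge z_0$, then $K\PP(E_i')\ge4(g_i+z_i)$.
\item Otherwise $g_i=O(1)$, $\psi(z_i)=z_i$, and $K\PP(E_i')\ge(g_i+z_i)/(1+\eps)$.
\end{itemize}
In every case the contribution of $i$ to~\eqref{eq:bonf} is at least $g_i+(1-O(\eps)-o(1))\psi(z_i)$. Subtracting the credits from both sides proves the lemma.
\end{proof}

\paragraph{The ordering rule.}
We adapt the following rule from~\cite[Section~2.1]{IKLLS}. It is applied to a chosen set of elements. For each chosen $v$, partition the indices of the pairs containing $v$ into \emph{groups}, with near indices in the same group. Take one uniformly random linear order of all indices. Within each group, delete $v$ from $A_i$ if $i$ precedes all $j$ in the group with $v\in B_j$. Delete $v$ from $B_j$ if $j$ follows all $i$ in the group with $v\in A_i$. Both conditions refer to the sets before any deletion. Then
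\begin{equation}\label{eq:rule}
 \text{if $i,j$ are near and $i$ precedes $j$, then }A_j'\cap B_i'=A_j\cap B_i.
\end{equation}
In particular (b) holds. If $v$ lies in $\alpha$ sets $A_i$ and $\beta$ sets $B_j$ of a group, its expected number of deletions in this group is
\[
 h(\alpha,\beta)=\frac\alpha{\beta+1}+\frac\beta{\alpha+1}.
\]
We have $h=1$ at $(1,0)$, $(0,1)$ and $(1,1)$. At all other $(\alpha,\beta)\ne(0,0)$ we have $h\ge4/3$, since this inequality is equivalent to $\alpha(\alpha-1)+\beta(\beta-1)+2(\alpha-\beta)^2\ge4$.

\begin{lemma}\label{lem:finish}
Fix $\kappa\in\{1,2\}$ and a constant $\gamma>0$. Suppose that, for every fixed $D\ge4$, at most $(1/\kappa-\gamma+o(1))\Lambda$ elements of $V(\cP)$ have degree at most $D$. Let $r=O(1)$ be an integer such that $\Phi(x,y)<K$ whenever $x+y<r$. Then, for large $a$,
\begin{equation}\label{eq:finish}
 \frac{K-\Lambda}\kappa+|V(\cP)|\le\frac K\kappa+a+b-r .
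\end{equation}
If equality holds, then $\cP$ is a single class of weight $1$ whose support has size $a+b-r$.
\end{lemma}

\begin{proof}
The pairs that are not short have deficiency $\delta\le2\Lambda/K\le8\Lambda/Q$. Apply Lemma~\ref{lem:core} to them to obtain $X$ and $W$. Then apply Lemma~\ref{lem:sample}(i), with $G=O(\Lambda)$, to the collection of all pairs of $\cP$ whose support is not contained in $W$, if there are any. It follows that $O(a^{-2}+D^{-1}\log D)\Lambda$ elements outside $X$ have degree greater than $D$. Fix $D$ so that this is at most $\gamma\Lambda/3$ for large $a$. The left side of~\eqref{eq:finish} is then at most
\[
 K/\kappa+|X|-\gamma\Lambda/2 .
\]

Suppose that the left side of~\eqref{eq:finish} is at least the right side. Then $|X|\ge a+b-r+\gamma\Lambda/2$. Hence $\Lambda=O(a)$. Since $Q$ is exponential in $a$, the main class has weight $1-O(a^2/Q)\ge1/2$.

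If $|X|>a+b-r$, then the type $(x,y)$ of the main class has $x+y<r$, so $\Phi(x,y)<K$. Both $\Phi(x,y)$ and $K$ are values of $\Phi$ at bounded types, by~\eqref{eq:decay}. So~\eqref{eq:Q} shows that $(K-\Phi(x,y))/Q$ is a positive rational number with denominator at most $a^{O(1)}$. Now~\eqref{eq:loss} gives $\Lambda\ge(K-\Phi(x,y))/2\ge Q/a^{O(1)}$, contradicting $\Lambda=O(a)$.

Therefore $|X|=a+b-r$ and $\Lambda=0$. So equality holds in~\eqref{eq:finish}, and the main class has weight $1$ by Lemma~\ref{lem:core}(i).
\end{proof}

\section{Theorem~\ref{thm:n}: the balanced range}\label{sec:bal}

Let $\eta\le q\le1/2$ and take $K=K^*$. Then $\eps=0$, and $g_i\le K\mu_i$ holds for every type. Let $r$ be the least value of $x+y$ among the maximizers of $\Phi$. It is bounded by~\eqref{eq:decay}.

\paragraph{Reduction.}
Start with an ISP$(a,b)$ with ground set $V$. All credits $g_i=g(x_i,y_i)$ are initially $0$. Apply the following operations for as long as possible.
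\begin{enumerate}
\item If there is a one-sided element, delete it from all pairs.
\item Suppose there is no one-sided element, but there are elements $u\in A_i\cap B_j$ and $v\in A_j\cap B_i$, both of degree $2$. Name the indices so that $g_i\ge g_j$. Discard pair $j$, and delete $u$ and $v$ from pair $i$.
\end{enumerate}
Both operations preserve the ISP property. The first removes one element from the ground set and, by~\eqref{eq:g}, raises the total credit by at least $1$. The second removes only $u$ and $v$ from the ground set, because every element of pair $j$ lies in another pair. It replaces the credits $g_i,g_j$ by $2g_i+2\ge g_i+g_j+2$. So the final system $\cP$ satisfies
\[
 |V|\le\sum_ig_i+|V(\cP)|=K-\Lambda+|V(\cP)|.
\]

\paragraph{Elements of small degree.}
Fix $D\ge4$. The system $\cP$ has no one-sided elements. Let $Z$ be the set of its elements with $d_A=d_B=1$, and let $M$ be the set of its other elements of degree at most $D$. Apply the ordering rule to $Z\cup M$, with a single group for each element. Taking expectations in Lemma~\ref{lem:delete} gives
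\begin{equation}\label{eq:one}
 |Z|+\tfrac43|M|\le(1+o(1))\Lambda .
\end{equation}
Next, instead delete all occurrences of all elements of $Z$. Since operation 2 does not apply, no two pairs lose both cross-intersections. So Lemma~\ref{lem:delete} gives
\begin{equation}\label{eq:two}
 2|Z|\le(1+o(1))\Lambda .
\end{equation}
Adding $\frac34$ of~\eqref{eq:one} to $\frac18$ of~\eqref{eq:two} yields $|Z|+|M|\le(\frac78+o(1))\Lambda$. Lemma~\ref{lem:finish} with $\kappa=1$ now gives
\[
 |V|\le K^*+a+b-r.
\]

\paragraph{The values of $K^*$ and $r$.}
Since $a\ge b$, we have $\Phi(x,y)\ge\Phi(y,x)$ for $x\ge y$. So it suffices to consider bounded types with $x\ge y$. For these, $\Phi(x,y)=(1+o(1))g(x,y)p^xq^yQ$.

Let $y\ge2$ and $d=x-y$. Then $g(x,y)\le(2^{y+1}-2)(d+1)$ and $p^xq^y=p^{d+1}(pq)^{y-1}q\le p^{d+1}2^{1-2y}$. Hence $\Phi(x,y)\le(\frac34+o(1))\Phi(d+1,0)$, and $(x,y)$ is not a maximizer.

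The remaining candidates are $\Phi(x,0)=f(x)$ and, for $x\ge1$,
\[
 \Phi(x,1)=2x\binom{a+b-1-x}{b-1}=\frac{2b}{a+b-x}f(x).
\]
By~\eqref{eq:f} with $b-1$ in place of $b$, the least maximizer of $\Phi(x,1)$ is $s_1=\lceil a/b\rceil\ge s_0$.
\begin{itemize}
\item If $b\le a-2$, then $s_1=1+\lceil(a-b)/b\rceil\le a-b$, so $\Phi(s_1,1)\le f(s_1)$. Thus $K^*=f(s_0)$ and $r=s_0$.
\item If $b=a-1$, then $s_1=2$ and $f(1)=f(2)=\max f$. Thus $K^*=\Phi(2,1)=\frac{2b}{2b-1}f(1)=4\binom{2a-4}{a-2}$ and $r=3$.
\item If $b=a$, then $s_0=s_1=1$ and $\Phi(1,1)>f(1)$. Thus $K^*=2\binom{2a-2}{a-1}$ and $r=2$.
\end{itemize}
This completes the proof of Theorem~\ref{thm:n}.\qed

\section{Proof of Theorem~\ref{thm:v}}\label{sec:crit}

We use the following observation, as in~\cite{Tuza}. Let $\F=\{F_i\}$ be $k$-uniform and $\tau$-critical, with $\tau(\F)=t$ and ground set $V$. For each $i$ let $T_i$ be any minimum transversal of $\F\setminus\{F_i\}$. Then $|T_i|=t-1$, $T_i\subseteq V$ and $T_i\cap F_i=\varnothing$. So the pairs $(F_i,T_i)$ form an ISP$(k,t-1)$ with ground set $V$.

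For the lower bound, take the sets $S\cup P_S$ of Tuza's construction in Section~\ref{sec:unbal}, with $a=k$ and $b=t-1$; the construction makes sense for every $b$. A point of $P_S$ in a transversal can be replaced by a point of $S$, so $\tau=b+1=t$. The family is critical because $X\setminus S$ meets every member except $S\cup P_S$.

For the upper bound we may assume that $\F$ is $k$-uniform. Indeed, padding the members with distinct new points does not change $\tau$ of any subfamily. If $t\le k-1$, the bound follows from Theorem~\ref{thm:n}.

Let $k\le t\le(1+c)k$. Then $s_0=1$, and we take $K=f(1)=pQ$. Here $p,q=\frac12+O(c)+o(1)$. Also $g(x,y)\le2^{x+y-1}$: this is clear if $xy=0$ or $x=y=1$, and follows in general from the identity in~\eqref{eq:g}. So~\eqref{eq:Q} and~\eqref{eq:decay} give $K^*\le(\frac12+O(c)+o(1))Q$. Thus $\eps=O(c)+o(1)$.

Let $\cP$ be obtained from $\{(F_i,T_i)\}$ by deleting the elements that lie in no $T_i$. All types have the form $(x_i,0)$, so $g_i=x_i\le K\mu_i$ and $|V|\le K-\Lambda+|V(\cP)|$. No one-sided elements remain. Define $Z$ and $M$ as in Section~\ref{sec:bal}. Then~\eqref{eq:one} holds as before, with an extra factor $1+O(c)$.

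If $v\in Z$ lies in $F_i\cap T_j$, then $F_i\cap F_j=\varnothing$. Otherwise $T_j-v$ together with a point of $F_i\cap F_j$ would be a transversal of $\F$ of size at most $t-1$. So $i,j$ are far. Hence deleting all occurrences of the elements of $Z$ satisfies condition (b) of Lemma~\ref{lem:delete}, and~\eqref{eq:two} also holds with an extra factor $1+O(c)$.

For a small absolute $c$ we obtain $|Z|+|M|\le(0.9+o(1))\Lambda$. Lemma~\ref{lem:finish} with $\kappa=r=1$ gives $|V|\le\binom{k+t-2}{t-1}+k+t-2$.\qed

\section{Proof of Theorem~\ref{thm:N}}

The lower bound is given by $\mathcal E_k$~\cite{EL}. Let $\G$ be a maximal intersecting $k$-uniform family with ground set $V$. Then $\tau(\G)=k$, since a smaller transversal could be extended by new points and added to $\G$. Let $\F=\{F_i\}$ be a minimal subfamily with $\tau(\F)=k$. Every member of $\G$ is a minimum transversal of $\F$, so $\F$ also has ground set $V$. For $v\in F_i$, the set $F_i-v$ is not a transversal of $\F$. Hence
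\begin{equation}\label{eq:single}
 \text{for every $v\in V$ there are $i,j$ with }F_i\cap F_j=\{v\}.
\end{equation}

We use the ISP $\{(F_i,T_i)\}$ of Section~\ref{sec:crit}, with $a=k$ and $b=k-1$, and we choose some of the $T_i$ specially. Recall that $i,j$ are near if $|F_i\setminus F_j|<\sqrt k$. Call $i$ an \emph{apex} if there are two indices $j,l$, near each other and both far from $i$, and a $(k-2)$-set $U$ meeting all members of $\F$ other than $F_i,F_j,F_l$. For each apex $i$ fix such $j,l,U$, choose $u_i\in F_j\cap F_l$, and put $T_i=U+u_i$. This is a minimum transversal of $\F\setminus\{F_i\}$. Choose the other $T_i$ arbitrarily.

Put $K=f(1)=\max f=\binom{2k-2}{k-1}$. By Section~\ref{sec:bal}, $\eps=1/(2b-1)=o(1)$. Let $\cP$ be obtained by deleting the elements that lie in no $T_i$. Again $g_i=x_i\le K\mu_i$. By~\eqref{eq:single}, each deleted element lies in at least two sets $F_i$. Therefore
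\begin{equation}\label{eq:half}
 |V|\le\frac{K-\Lambda}2+|V(\cP)|.
\end{equation}

\paragraph{First estimate.}
Fix $D\ge4$. For $v\in V(\cP)$ of degree at most $D$, take as groups the connected components of the nearness graph on the indices of the pairs containing $v$. The two indices in~\eqref{eq:single} are at distance $k-1>D\sqrt k$, so they lie in different groups.

Let $Z$ consist of those $v$ that have exactly two groups, each with $(\alpha,\beta)\in\{(1,0),(1,1)\}$. Let $M$ consist of the other elements of $V(\cP)$ of degree at most $D$. Apply the ordering rule to $Z\cup M$. The expected number of deletions is $2$ for an element of $Z$, and at least $1+\frac43$ for an element of $M$. So Lemma~\ref{lem:delete} gives
\begin{equation}\label{eq:N1}
 2|Z|+\tfrac73|M|\le(1+o(1))\Lambda .
\end{equation}

\paragraph{Second estimate.}
Every $v\in Z$ lies in $F_i$ for some apex $i$. Indeed, $v\in T_j$ for some $j$. The group of $j$ is then $\{j,l\}$, where $l$ is near $j$ and $v\in F_l$. Exactly one other member $F_i$ contains $v$. The index $i$ lies in the other group, so it is far from both $j$ and $l$. The set $T_j-v$ meets all members other than $F_i,F_j,F_l$. Thus $i$ is an apex.

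Moreover, $u_i\notin Z$ for every apex $i$. This is because $u_i$ lies in two near members of $\F$, whereas the two members containing an element of $Z$ share only that element, by~\eqref{eq:single}.

Now apply the ordering rule to $Z$ alone, and let $z_i'$ be the number of elements it deletes from pair $i$. In addition, delete $u_i$ from $T_i$ for every apex $i$. We check the hypotheses of Lemma~\ref{lem:delete}. For an apex $i$ with fixed data $j,l,U$, choose the witness $c(m,i)$ in $F_m\cap U$ for all $m\notin\{i,j,l\}$. Then $u_i$ equals $c(m,i)$ for at most two indices $m$, both far from $i$. Elements of $Z$ have degree at most $4$, so (a) holds. If $i,m$ are near and $i$ precedes $m$, then $c(m,i)$ survives the ordering rule by~\eqref{eq:rule}. It is also not affected by the additional deletions. So (b) holds.

For all integers $z\ge0$ we have $\psi(z)\ge z$ and $\psi(z+1)\ge(1+1/z_0)z$. Hence Lemma~\ref{lem:delete} gives
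\[
 \sum_iz_i'+\frac1{z_0}\sum_{i\text{ apex}}z_i'\le(1+o(1))\Lambda .
\]
Each $v\in Z$ is deleted twice in expectation. It is deleted from each set $F_i$ containing it with probability at least $1/2$, and one such $i$ is an apex. Taking expectations,
\begin{equation}\label{eq:N2}
 \Bigl(2+\frac1{2z_0}\Bigr)|Z|\le(1+o(1))\Lambda .
\end{equation}

\paragraph{Conclusion.}
Since $|Z|+|M|=\frac37(2|Z|+\frac73|M|)+\frac17|Z|$, the bounds~\eqref{eq:N1} and~\eqref{eq:N2} give $|Z|+|M|\le(\frac12-\gamma+o(1))\Lambda$, where $\gamma>0$ depends only on $z_0$. Apply Lemma~\ref{lem:finish} with $\kappa=2$ and $r=1$. Together with~\eqref{eq:half} it gives
\[
 |V|\le\frac12\binom{2k-2}{k-1}+2k-2 .
\]

Suppose that equality holds. By Lemma~\ref{lem:finish}, $\cP$ consists of all pairs $(S,X\setminus S)$ with $|S|=k-1$, for a set $X$ of size $2k-2$. So $\F$ consists of the sets $S+x_S$, with $x_S\notin X$. Since $\F$ is intersecting, $x_S=x_{X\setminus S}$. The value of $|V|$ shows that there are no other coincidences among the $x_S$.

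Let $T\in\G$ have $j$ points outside $X$. Then $T\cap X$ is disjoint from $\binom{k-2+j}{k-1}$ of the sets $S$. Each point outside $X$ lies in two members of $\F$, so $\binom{k-2+j}{k-1}\le2j$. For large $k$ this forces $j\le1$. If $j=0$, then $T\subseteq X$. If $j=1$, then $T\cap X=X\setminus S$ for some $S$, and $T$ must contain $x_S$, so $T\in\F$. Thus $\G\subseteq\mathcal E_k$, and maximality gives $\G=\mathcal E_k$.\qed

\end{document}
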